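\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,235mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\PU}{{\rm PU}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Un}{{\rm U}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Nori's question for totally geodesic divisors on ball quotients}
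\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact ball quotient of dimension $n\geq3$. We prove that, for all but finitely many totally geodesic prime divisors on $X$, the fundamental group of the normalization normally generates a subgroup of finite index in $\pi_1(X)$. This answers a question of Nori for such divisors, up to finitely many exceptions on each $X$. For $n\geq2$ we also prove that, in any given proper quotient of $\pi_1(X)$, all but finitely many of these fundamental groups have image of finite index. The quotient need not be linear or residually finite.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are complex. By the Lefschetz theorem, the fundamental group of an ample curve on a smooth projective surface $S$ surjects onto $\pi_1(S)$. It is harder to say how much of $\pi_1(S)$ comes from the normalization of a singular curve. In 1983, Nori \cite{Nor83} proved that if $C\subset S$ is an irreducible nodal curve with $r$ nodes and $C^2>2r$, then the fundamental group of its normalization has image of finite index in $\pi_1(S)$ (see also Napier--Ramachandran \cite{NR98}). He then asked about an arbitrary effective divisor $D$ with $D^2>0$: do the fundamental groups of the normalizations of its components \emph{normally} generate a subgroup of finite index? There are positive results for representations of $\pi_1(S)$ (see e.g.\ \cite{Las95}, \cite{Zuo96}), but these do not control arbitrary quotients.

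We study this question on ball quotients. A \emph{compact ball quotient} is a projective manifold $X=\Gamma\backslash\B$, where $\B$ is the complex ball of dimension $n\geq2$ and $\Gamma\subset\PU(n,1)$ is a torsion-free cocompact lattice. A \emph{geodesic divisor} is a prime divisor $Y\subset X$ which is the image of a complex hyperplane of $\B$. Its normalization $Y^\nu$ is again a compact ball quotient, and $\pi_1(Y^\nu)$ is a subgroup of $\Gamma$, defined up to conjugacy. We put
$$\deg Y:=K_X^{n-1}\cdot Y/(n+1)^{n-1}.$$
The main examples are the special divisors on compact unitary Shimura varieties. Bader--Fisher--Miller--Stover \cite{BFMS23} and Baldi--Ullmo \cite{BU23} showed that $X$ can contain infinitely many geodesic divisors only if $\Gamma$ is arithmetic.

M\"oller--Toledo \cite{MT15} and Koziarz--Maubon \cite{KM14} used equidistribution to show that only finitely many geodesic divisors on $X$ have negative self-intersection. However, the normal bundle of $Y^\nu\to X$ is always negative and $\pi_1(Y^\nu)$ always has infinite index in $\Gamma$. So the analogue of the condition $C^2>2r$ never holds. The closest earlier work known to us is that of Chinburg--Stover \cite{CS11}, who applied weak Lefschetz theorems to suitably chosen unions of geodesic curves in order to generate finite-index subgroups of arithmetic lattices. Our first theorem applies to almost every single divisor.

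\begin{theorem}\label{thm:A}
Let $X=\Gamma\backslash\B$ be a compact ball quotient of dimension $n\geq3$. For all but finitely many geodesic divisors $Y\subset X$, the normal closure of $\pi_1(Y^\nu)$ has finite index in $\Gamma$.

More precisely, fix an integer $q\geq1$ and $\varepsilon>0$. All but finitely many $Y$ have the following property: if $N\subseteq\Gamma$ is a normal subgroup and the image of $\pi_1(Y^\nu)$ in $\Gamma/N$ has order at most $q$, then $[\Gamma:N]\leq\varepsilon(\deg Y)^2$.
\end{theorem}

The proof takes place on the covering $N\backslash\B$, where the lifts of $Y$ are compact. We consider the lifts passing through a fixed small region and weight each by the square root of its number of sheets there. The resulting divisor has positive self-intersection, however the sheets are distributed among the lifts. This forces the covering to be finite (Proposition \ref{prop:criterion}).

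The exceptional set in Theorem \ref{thm:A} does not depend on $N$. If we allow it to depend on $N$, then a much stronger conclusion holds, also for surfaces.

\begin{theorem}\label{thm:B}
Let $X=\Gamma\backslash\B$ be a compact ball quotient of dimension $n\geq2$, let $N\neq\{1\}$ be a normal subgroup of $\Gamma$, and let $\varepsilon>0$. For all but finitely many geodesic divisors $Y\subset X$, the image of $\pi_1(Y^\nu)$ in $\Gamma/N$ has finite index, and this index is at most $\varepsilon\deg Y$.
\end{theorem}

Here we count the crossings of a hyperplane with its translates under $N$. Their average is bounded below by the Poincar\'e series of $N$ at the exponent $2$, and this series diverges for every $N\neq\{1\}$.

The group $\Gamma$ is word hyperbolic, so it has many infinite proper quotients. Theorem \ref{thm:B} can be read as a substitute for the normal subgroup theorem.

\begin{corollary}\label{cor:C}
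Let $\rho\colon\Gamma\to Q$ be a surjection onto an arbitrary group. If $\rho(\pi_1(Y^\nu))$ has infinite index in $Q$ for infinitely many geodesic divisors $Y$, then $\rho$ is an isomorphism. Equivalently, in any connected Galois covering of $X$ other than $\B$, the preimages of all but finitely many geodesic divisors have finitely many irreducible components.
\end{corollary}

We do not settle Nori's question for arbitrary divisors, and we do not know whether Theorem \ref{thm:A} holds for $n=2$. Our exceptional sets are not effective. They cannot in general be omitted from Theorem \ref{thm:B} (Section \ref{sec:examples}).

\section{Crossing matrices}

This section attaches a symmetric matrix to a finite set of compact geodesic divisors on a covering of $X$. We show that a positive eigenvalue forces the covering to be finite (Proposition \ref{prop:criterion}).

We first fix notation. Equip $\C^{n+1}$ with the Hermitian form
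$$\langle y,y\rangle=-|y_0|^2+|y_1|^2+\dots+|y_n|^2.$$
The ball $\B\subset\P^n$ is the set of negative lines, and $o=(1:0:\dots:0)$ is its center. The distance $d$ on $\B$ is given by $\cosh^2d([x],[y])=|\langle x,y\rangle|^2/(\langle x,x\rangle\langle y,y\rangle)$. In polar coordinates about $o$, the radial part of the volume element is a constant multiple of $\sinh^{2n-1}r\cosh r\,dr$.

A \emph{hyperplane} is the set $y^\perp$ of negative lines orthogonal to a positive vector $y$. We denote by $\cH$ the manifold of all hyperplanes. Two hyperplanes \emph{cross} if they are distinct and meet in $\B$. In this case they meet transversally, along a ball of dimension $n-2$. For a subgroup $G\subseteq\Gamma$ and a subset $Z\subseteq\B$, we write $G_Z$ for the stabilizer of $Z$ in $G$.

Let $\omega$ be the invariant K\"ahler form on $\B$ which represents $c_1(K_X)/(n+1)$. Volumes of complex submanifolds of dimension $m$ are computed with $\omega^m$, which for $m=0$ means counting points. We put $V=\vol(X)$. If $\Gamma_H\backslash H$ is compact, then the orbit $\Gamma H$ is a locally finite family of hyperplanes. The image of $H$ is then a geodesic divisor $Y$, with
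$$Y^\nu=\Gamma_H\backslash H,\qquad \pi_1(Y^\nu)=\Gamma_H,\qquad \deg Y=\vol(Y^\nu).$$
Every geodesic divisor arises in this way, and we write $\cH_Y:=\Gamma H$. Since $n\omega$ represents $c_1(K_{Y^\nu})$, the normal bundle of the immersion $Y^\nu\to X$ has first Chern class $-[\omega]$.

\begin{definition}\label{def:crossing}
Let $G\subseteq\Gamma$ be a subgroup. A \emph{$G$-configuration} is a finite sequence $H_1,\dots,H_r$ of hyperplanes in distinct $G$-orbits such that each $G_{H_a}\backslash H_a$ is compact. Put
$$v_a:=\vol(G_{H_a}\backslash H_a),\qquad
I_{ab}:=\sum_{(H,H')}\vol\bigl((G_H\cap G_{H'})\backslash(H\cap H')\bigr),$$
where the sum runs over the $G$-orbits of ordered crossing pairs in $GH_a\times GH_b$. The \emph{crossing matrix} of the configuration is the symmetric matrix
$$M:=(I_{ab})-{\rm diag}(v_1,\dots,v_r).$$
\end{definition}

The numbers $I_{ab}$ are finite, because $GH_b$ is locally finite and $G_{H_a}$ acts cocompactly on $H_a$.

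To estimate them, fix a continuous function $\varphi\geq0$ on $\B$ with compact support such that $\varphi(o)>0$ and $\sum_{\gamma\in\Gamma}\varphi\circ\gamma=1$. Define
$$\psi(H,H'):=\int_{H\cap H'}\varphi\,\omega^{n-2}\quad(H\neq H'),\qquad\psi(H,H):=0.$$
The form $\varphi\,\omega^{n-2}$ extends by zero to a continuous form on $\P^n$. Hence $\psi$ is continuous off the diagonal and lower semicontinuous on $\cH\times\cH$. It is positive at every pair of distinct hyperplanes through $o$. For a crossing pair $(H,H')$, the sum of $\psi$ over its $G$-orbit equals
\begin{equation}\label{eq:unfold}
\int_{(G_H\cap G_{H'})\backslash(H\cap H')}\Bigl(\sum_{g\in G}\varphi\circ g\Bigr)\omega^{n-2}.
\end{equation}
As $\sum_{g\in G}\varphi\circ g\leq1$, it follows that
\begin{equation}\label{eq:local}
I_{ab}\geq\sum_{(H,H')\in GH_a\times GH_b}\psi(H,H').
\end{equation}

We use the following case of Nori's weak Lefschetz theorem.

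\begin{theorem}[Nori \cite{Nor83}]\label{thm:nori}
Let $S$ be a smooth connected projective surface, and let $U\to S$ be a locally biholomorphic map from a connected complex manifold. Let $C\subset U$ be a compact connected effective divisor, not necessarily reduced, such that $\mathcal O_U(C)|_C$ is ample. Then the image of $\pi_1(U)$ has finite index in $\pi_1(S)$.
\end{theorem}

\begin{proposition}\label{prop:criterion}
Let $M$ be the crossing matrix of a $G$-configuration. If $x^TMx>0$ for some $x\in\R^r$, then $G$ has finite index in $\Gamma$, and
\begin{equation}\label{eq:index}
[\Gamma:G]\leq\frac{(\sum_ax_av_a)^2}{V\cdot x^TMx}.
\end{equation}
\end{proposition}

\begin{proof}
Put $X_G=G\backslash\B$. The image $Y_a\subset X_G$ of $H_a$ is a compact prime divisor, with normalization $\nu_a\colon Y_a^\nu=G_{H_a}\backslash H_a\to Y_a$. The sum of $H_a\cap H'$ over all $H'\in GH_b\setminus\{H_a\}$ descends to a divisor on $Y_a^\nu$ of volume $I_{ab}$. For $b\neq a$, its line bundle is $\nu_a^*\mathcal O(Y_b)$. For $b=a$, the bundle $\nu_a^*\mathcal O(Y_a)$ is the tensor product of its line bundle with the normal bundle of the immersion. Therefore
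\begin{equation}\label{eq:degree}
\int_{Y_a^\nu}c_1\bigl(\nu_a^*\mathcal O(Y_b)\bigr)\wedge\omega^{n-2}=M_{ab}.
\end{equation}

The matrix $M$ has a positive eigenvalue, and its off-diagonal entries are nonnegative. Choose an irreducible diagonal block $M'$ of $M$ whose largest eigenvalue is positive. By the Perron--Frobenius theorem, this eigenvalue has an eigenvector with positive entries. After perturbing and rescaling it, we obtain a vector $z$ of positive integers such that all entries of $M'z$ are positive. Let $D=\sum_az_aY_a$, summed over the indices of $M'$.

Let $S\subset X$ be the intersection of $n-2$ general members of a very ample system $|mK_X|$; thus $S=X$ if $n=2$. By the Lefschetz theorem, $\pi_1(S)\to\Gamma$ is surjective. So the preimage $U\subset X_G$ of $S$ is a connected covering of $S$ of degree $[\Gamma:G]$. The maps $Y_a^\nu\to X$ are finite, so by Bertini the preimage of $S$ in each $Y_a^\nu$ is a smooth connected curve. By \eqref{eq:degree}, the degree of $\mathcal O(D)$ on this curve is
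$$(m(n+1))^{n-2}(M'z)_a>0.$$
Hence the compact divisor $D|_U$ has positive degree on each of its irreducible components. Theorem \ref{thm:nori}, applied to a connected component of $D|_U$, shows that $[\Gamma:G]$ is finite.

Now $X_G$ is projective, and $\vol(X_G)=[\Gamma:G]V$. The $\R$-divisor $E=\sum_{a=1}^rx_aY_a$ satisfies $E^2\cdot[\omega]^{n-2}=x^TMx$ and $E\cdot[\omega]^{n-1}=\sum_ax_av_a$. The Hodge index theorem gives \eqref{eq:index}.
\end{proof}

\section{Normal generation by one geodesic divisor}

The goal of this section is Theorem \ref{thm:A}. We begin with the equidistribution statement on which both main theorems rely.

\subsection{Equidistribution of hyperplanes}

The next proposition is a known consequence of Ratner's theory, in the form given by Mozes--Shah \cite{MS95}; compare \cite{MT15}, \cite{KM14} and \cite{BFMS23}. We include its derivation.

\begin{proposition}\label{prop:equi}
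There is a nonzero $\PU(n,1)$-invariant Radon measure $\mu$ on $\cH$ such that, for every sequence of distinct geodesic divisors $Y_j\subset X$ and every $f\in C_c(\cH)$,
$$\lim_{j\to\infty}\frac1{\deg Y_j}\sum_{H\in\cH_{Y_j}}f(H)=\int_\cH f\,d\mu.$$
\end{proposition}

\begin{proof}
Put $\mathcal G=\PU(n,1)$. Let $P\cong\Un(n-1,1)$ be the stabilizer of a hyperplane $H_0$, and let $P_0\cong\SU(n-1,1)$ be its derived group. The divisors $Y_j$ correspond to distinct compact $P$-orbits in $\Gamma\backslash\mathcal G$. Let $\sigma_j$ be their invariant probability measures.

Write the $j$-th orbit as $\Lambda_j\backslash P$, and let $P_j$ be the closure of the subgroup $\Lambda_jP_0$. The invariant probability measure $\sigma_j'$ on $\Lambda_j\backslash P_j$ is $P_0$-ergodic. By the Mautner phenomenon \cite{Moo66}, it is ergodic under every nontrivial unipotent one-parameter subgroup of $P_0$. Moreover, $\sigma_j$ is the average of the translates of $\sigma_j'$ by the compact center of $P$.

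Suppose that a subsequence of $(\sigma_j')$ converges to $\sigma'$, and let $L\supseteq P_0$ be the stabilizer of $\sigma'$. By \cite[Theorem 1.1]{MS95}, the support of $\sigma'$ is a closed orbit $xL$, and there are $g_j\to1$ with
$$xg_j\in{\rm supp}\,\sigma_j'\subseteq xLg_j$$
for large $j$. In particular $g_jP_0g_j^{-1}\subseteq L$. The only connected Lie subgroups of $\mathcal G$ containing $P_0$ are $P_0$, $P$ and $\mathcal G$, and the first two have normalizer $P$. So if $L\neq\mathcal G$, then $L\subseteq P$. It follows that $g_j$ normalizes $P_0$, and hence $g_j\in P$. But then the $j$-th $P$-orbit is $xP$ for all large $j$ in the subsequence, a contradiction. Since $\Gamma\backslash\mathcal G$ is compact, we conclude that $\sigma_j'$, and therefore $\sigma_j$, converges to the $\mathcal G$-invariant probability measure.

Normalize the Haar measure of $P$ so that the covolume of a torsion-free lattice $\Lambda\subset P$ is $\vol(\Lambda\backslash H_0)$. Every $f\in C_c(\cH)$ has the form $f(gH_0)=\int_PF(gp)\,dp$ with $F\in C_c(\mathcal G)$. Unfolding gives
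$$\frac1{\deg Y_j}\sum_{H\in\cH_{Y_j}}f(H)=\int_{\Gamma\backslash\mathcal G}\sum_{\gamma\in\Gamma}F(\gamma g)\,d\sigma_j(g).$$
The right-hand side tends to $\int_{\mathcal G}F\,dg$, where $dg$ gives $\Gamma$ covolume one. We take $\mu=dg/dp$.
\end{proof}

In particular, if $U\subset\cH$ is a nonempty relatively compact open set, then
\begin{equation}\label{eq:count}
\#(\cH_Y\cap U)\geq\tfrac12\mu(U)\deg Y
\end{equation}
for all but finitely many $Y$.

\subsection{A divisor of positive self-intersection}

The assumption $n\geq3$ is used only in the following lemma.

\begin{lemma}\label{lem:small}
Let $n\geq3$ and $W>0$. There are only finitely many totally geodesic complex balls $Z\subset\B$ of dimension $n-2$ which meet ${\rm supp}\,\varphi$ and for which $\Gamma_Z\backslash Z$ is compact of volume at most $W$.
\end{lemma}

\begin{proof}
The injectivity radius of $\Gamma_Z\backslash Z$ is at least that of $X$. Packing disjoint balls along a minimizing geodesic shows that its diameter is at most a constant $\delta=\delta(X,W)$. Choose $z\in Z\cap{\rm supp}\,\varphi$. The group $\Gamma_Z$ is generated by elements which move $z$ by at most $2\delta+1$. These lie in a finite subset of $\Gamma$ that does not depend on $Z$, so there are finitely many possibilities for $\Gamma_Z$. Since $\dim Z\geq1$, the limit set of $\Gamma_Z$ is $\partial Z$, and it determines $Z$.
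\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
It suffices to prove the second assertion, since the first is its case $q=1$.

Choose two distinct hyperplanes through $o$. They have disjoint relatively compact open neighborhoods $U,U'\subset\cH$ such that $\psi\geq c$ on $U\times U'$ for some $c>0$. Put $\alpha=\frac12\min\{\mu(U),\mu(U')\}$, and choose $W$ so large that
$$\beta:=\sqrt{cW}-\frac{2q}{\alpha}\geq\frac4{\varepsilon V}.$$
Let $\mathcal E\subset\cH$ be the set of hyperplanes containing one of the finitely many balls in Lemma \ref{lem:small}. It is closed and has measure zero.

Let $Y$ be a geodesic divisor, and put $v=\deg Y$ and $k=\lceil\alpha v\rceil$. By \eqref{eq:count}, after discarding finitely many $Y$ we can choose subsets
$$\mathcal S\subseteq\cH_Y\cap(U\setminus\mathcal E),\qquad\mathcal S'\subseteq\cH_Y\cap U'$$
with exactly $k$ elements each. Every pair $(H,H')\in\mathcal S\times\mathcal S'$ crosses, and $Z=H\cap H'$ meets ${\rm supp}\,\varphi$. Since $H\notin\mathcal E$, we have
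\begin{equation}\label{eq:large}
\vol(\Gamma_Z\backslash Z)>W.
\end{equation}

Now let $N$ be a normal subgroup such that $\pi_1(Y^\nu)$ has image of order at most $q$ in $\Gamma/N$. Then $[\Gamma_H:N_H]\leq q$ for every $H\in\cH_Y$. Let $H_1,\dots,H_r$ represent the $N$-orbits which meet $\mathcal S\cup\mathcal S'$. They form an $N$-configuration with $v_a\leq qv$. Define
$$m_a:=\#\bigl(NH_a\cap(\mathcal S\cup\mathcal S')\bigr),\qquad
p_{ab}:=\#(NH_a\cap\mathcal S)\cdot\#(NH_b\cap\mathcal S').$$
Then
$$\sum_am_a=2k,\qquad\sum_{a,b}p_{ab}=k^2,\qquad p_{ab}\leq m_am_b.$$

We have two lower bounds for $I_{ab}$, both valid also when $a=b$. First, \eqref{eq:local} gives $I_{ab}\geq cp_{ab}$. Second, if $p_{ab}>0$, then the sum defining $I_{ab}$ contains the term of some pair $(H,H')\in\mathcal S\times\mathcal S'$. Since $N_H\cap N_{H'}\subseteq\Gamma_{H\cap H'}$, the inequality \eqref{eq:large} gives $I_{ab}\geq W$. Taking the geometric mean, we get in all cases
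$$I_{ab}\geq\sqrt{cWp_{ab}}.$$
Set $x_a=\sqrt{m_a}$. Then $x_ax_b\geq\sqrt{p_{ab}}$, and so
$$x^TMx\geq\sqrt{cW}\sum_{a,b}p_{ab}-qv\sum_am_a=\sqrt{cW}\,k^2-2qvk\geq\beta k^2>0.$$
By Proposition \ref{prop:criterion}, $N$ has finite index. Finally $\sum_ax_av_a\leq qv\sum_am_a=2kqv$, so \eqref{eq:index} yields
$$[\Gamma:N]\leq\frac{4q^2v^2}{\beta V}\leq\varepsilon q^2v^2.$$
Replacing $\varepsilon$ by $\varepsilon/q^2$ at the start gives the stated bound.
\end{proof}

\begin{remark}
Theorem \ref{thm:A} can be put in Nori's original setting. Let $S\subset X$ be a general complete intersection surface and let $C=Y\cap S$. By the Lefschetz theorem, $\pi_1(S)\cong\Gamma$ and $\pi_1(C^\nu)$ surjects onto $\pi_1(Y^\nu)$. So Nori's question has a positive answer for $C\subset S$ when $Y$ is not exceptional. The same is then true for every effective divisor on $S$ which contains $C$.
\end{remark}

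\section{Geodesic divisors in a fixed quotient}

We now prove Theorem \ref{thm:B} and Corollary \ref{cor:C}, for any $n\geq2$. With $\mu$ as in Proposition \ref{prop:equi}, put
$$m(g):=\int_\cH\psi(H,gH)\,d\mu(H)\qquad(g\in\PU(n,1)).$$
The main step is to show that the sum of $m$ over a nontrivial normal subgroup is infinite (Proposition \ref{prop:diverge}).

Let $\theta\colon\overline\B\setminus\{o\}\to\P^{n-1}$ be the projection from $o$, and let $\dist$ be the Fubini--Study distance on $\P^{n-1}$. For $\eta>0$, we call $g$ \emph{$\eta$-separated} if $go\neq o$ and $\dist(\theta(go),\theta(g^{-1}o))\geq\eta$.

\begin{lemma}\label{lem:translate}
For every $\eta>0$ there are $c,R_0>0$ such that $m(g)\geq ce^{-2d(o,go)}$ for all $\eta$-separated $g$ with $d(o,go)\geq R_0$.
\end{lemma}

\begin{proof}
Write vectors as $y=(y_0,y_1,w)$ with $w\in\C^{n-1}$. The stabilizer of $o$ is the group $\Un(n)$ acting on $(y_1,w)$. If $R=d(o,go)$, then $g=ka_Rk'$ with $k,k'\in\Un(n)$ and
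$$a_Ry=(y_0\cosh R+y_1\sinh R,\ y_0\sinh R+y_1\cosh R,\ w).$$
Let $e_1$ be the first basis vector of $\C^n$. Then $\theta(go)=k[e_1]$ and $\theta(g^{-1}o)=k'^{-1}[e_1]$.

By uniqueness of the invariant measure, $\mu$ is a constant multiple $c_0$ of the image of Lebesgue measure on $\Omega=\{1<\langle y,y\rangle<2\}$ under $y\mapsto y^\perp$. Thus
$$m(g)=c_0\int_\Omega\psi\bigl((k'^{-1}y)^\perp,(ka_Ry)^\perp\bigr)\,dy.$$
We use the coordinates $s=y_0$, $s'=(a_Ry)_0$ and $w$. In these coordinates,
\begin{equation}\label{eq:coords}
y=\Bigl(s,\frac{s'-s\cosh R}{\sinh R},w\Bigr),\qquad
a_Ry=\Bigl(s',\frac{s'\cosh R-s}{\sinh R},w\Bigr),\qquad
dy=\frac{ds\,ds'\,dw}{\sinh^2R}.
\end{equation}

Suppose that the lemma fails. Then there are $\eta$-separated elements $g_i=k_ia_{R_i}k_i'$ with $R_i\to\infty$ and $m(g_i)\sinh^2R_i\to0$. We may assume that $k_i\to k$ and $k_i'\to k'$, so that $k[e_1]\neq k'^{-1}[e_1]$. Fix $(s,s',w)$ with $1<|w|^2<2$. The two vectors in \eqref{eq:coords} tend to $(s,-s,w)$ and $(s',s',w)$, and $y\in\Omega$ for large $i$. By Fatou's lemma and the lower semicontinuity of $\psi$,
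\begin{equation}\label{eq:zero}
\int_{1<|w|^2<2}\psi\Bigl(\bigl(k'^{-1}(s,-s,w)\bigr)^\perp,\bigl(k(s',s',w)\bigr)^\perp\Bigr)\,ds\,ds'\,dw=0.
\end{equation}

The unitary map $k'k$ does not preserve the line $[e_1]$, so it does not preserve its orthogonal complement. Hence there is $w$ with $1<|w|^2<2$ such that $k'^{-1}(0,0,w)$ and $k(0,0,w)$ are not proportional. At the point $(0,0,w)$, the two hyperplanes in \eqref{eq:zero} are distinct and pass through $o$. The integrand is therefore positive near this point, which contradicts \eqref{eq:zero}.
\end{proof}

The next lemma is proved by counting a single conjugacy class. This is the usual argument showing that a nontrivial normal subgroup has at least half the critical exponent of the whole group (see \cite{FS04}, \cite{Rob05}).

\begin{lemma}\label{lem:poincare}
If $N\neq\{1\}$ is a normal subgroup of $\Gamma$, then $\sum_{g\in N}e^{-2d(o,go)}=\infty$.
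\end{lemma}

\begin{proof}
Choose $g_0\in N\setminus\{1\}$. It is loxodromic, with an axis $A$ and a translation length $\ell$. Its centralizer $C$ in $\Gamma$ is infinite cyclic and preserves $A$. The elements $\gamma^{-1}g_0\gamma\in N$, for $\gamma\in C\backslash\Gamma$, are distinct, and
$$d(o,\gamma^{-1}g_0\gamma o)=d(\gamma o,g_0\gamma o)\leq2d(\gamma o,A)+\ell.$$
Since $\Gamma$ has a bounded fundamental domain, there is $c>0$ such that
$$\sum_{g\in N}e^{-2d(o,go)}\geq e^{-2\ell}\sum_{\gamma\in C\backslash\Gamma}e^{-4d(\gamma o,A)}\geq c\int_{C\backslash\B}e^{-4d(x,A)}\,\omega^n.$$
The group $C$ acts freely and properly discontinuously on the complement in $\overline\B$ of the two endpoints of $A$. So some open subset of $\overline\B$ meeting $\partial\B$ is disjoint from all its other $C$-translates. This subset contains all sufficiently distant points of an open cone with vertex $o$. As $d(x,A)\leq d(x,o)+d(o,A)$, the last integral is at least a positive multiple of
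$$\int_{r_0}^\infty e^{-4r}\sinh^{2n-1}r\cosh r\,dr$$
for some $r_0$. This is infinite because $2n\geq4$.
\end{proof}

\begin{proposition}\label{prop:diverge}
If $N\neq\{1\}$ is a normal subgroup of $\Gamma$, then $\sum_{g\in N\setminus\{1\}}m(g)=\infty$.
\end{proposition}

\begin{proof}
The limit set of $N$ is nonempty, closed and $\Gamma$-invariant, so it equals $\partial\B$. Thus $N$ is nonelementary, and every $N$-orbit in $\partial\B$ is dense. In particular $\theta$ is not constant on any such orbit. By compactness of $\partial\B$, there are a finite set $F\subset N$ and $\eta>0$ such that $\theta(Fx)$ has diameter greater than $4\eta$ for all $x\in\B$ sufficiently far from $o$.

Let $g\in N$ with $d(o,go)$ large. Then there is $f\in F$ with
$$\dist\bigl(\theta(fgo),\theta(g^{-1}o)\bigr)>2\eta.$$
The points $g^{-1}f^{-1}o$ and $g^{-1}o$ are at bounded distance from each other and far from $o$. Their images under $\theta$ are therefore within $\eta$ of each other. Hence $fg$ is $\eta$-separated.

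The assignment $g\mapsto fg$ is defined for all but finitely many $g\in N$. It is at most $|F|$-to-one, and it changes $d(o,go)$ by a bounded amount. By Lemma \ref{lem:poincare}, the sum of $e^{-2d(o,go)}$ over the $\eta$-separated elements of $N$ is infinite. Now apply Lemma \ref{lem:translate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $b=1+1/(\varepsilon V)$. By Proposition \ref{prop:diverge}, there is a finite set $T\subset N\setminus\{1\}$ with $\sum_{g\in T}m(g)>b$. Let $\cH'\subseteq\cH$ be the open set of those $H$ for which the hyperplanes $gH$, $g\in T\cup\{1\}$, are distinct. Its complement has measure zero, and the function $\sum_{g\in T}\psi(H,gH)$ is continuous on it. So we can choose $f\in C_c(\cH')$ with
$$0\leq f(H)\leq\sum_{g\in T}\psi(H,gH),\qquad\int_\cH f\,d\mu>b.$$
By Proposition \ref{prop:equi}, all but finitely many geodesic divisors $Y$ satisfy
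\begin{equation}\label{eq:many}
\sum_{H\in\cH_Y}f(H)>bv,\qquad\text{where }v=\deg Y.
\end{equation}

Fix such a $Y$. Choose $H_1\in\cH_Y$ and put $G=N\Gamma_{H_1}$. The single hyperplane $H_1$ is a $G$-configuration, with $v_1=v$ and $GH_1=NH_1$. Consider the set
$$\mathcal P:=\{(H,H')\mid H\in\cH_Y,\ H'\in NH,\ H\text{ and }H'\text{ cross}\}.$$
It is $\Gamma$-invariant because $N$ is normal. Both the $\Gamma$-orbits in $\mathcal P$ and the $G$-orbits of crossing pairs in $GH_1\times GH_1$ correspond to the $\Gamma_{H_1}$-orbits of hyperplanes $H'\in NH_1$ crossing $H_1$. The stabilizers of $(H_1,H')$ in $\Gamma$ and in $G$ coincide, since $\Gamma_{H_1}\subseteq G$. Applying \eqref{eq:unfold} to the group $\Gamma$ and using \eqref{eq:many}, we obtain
$$I_{11}=\sum_{(H,H')\in\mathcal P}\psi(H,H')\geq\sum_{H\in\cH_Y}f(H)>bv.$$
Thus $M_{11}>(b-1)v>0$. By Proposition \ref{prop:criterion}, $G$ has finite index in $\Gamma$, and
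$$[\Gamma:G]\leq\frac{v^2}{V(b-1)v}=\varepsilon v.$$
This is the index of the image of $\pi_1(Y^\nu)$ in $\Gamma/N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
If $\ker\rho\neq\{1\}$, apply Theorem \ref{thm:B} with $N=\ker\rho$. For the second formulation, note that the irreducible components of the preimage of $Y$ in $N\backslash\B$ correspond to the $N$-orbits in $\cH_Y$. Their number is $[\Gamma:N\pi_1(Y^\nu)]$.
\end{proof}

\section{Examples}\label{sec:examples}

We end with two examples. The first shows that the theorems apply to infinitely many divisors in each dimension. The second shows that exceptions occur in Theorem \ref{thm:B}.

\subsection{Ball quotients with infinitely many geodesic divisors}

Let $\zeta$ be a primitive eighth root of unity, and consider the Hermitian form
$$-\sqrt2\,|y_0|^2+|y_1|^2+\dots+|y_n|^2$$
on $\Z[\zeta]^{n+1}$. Its conjugate under $\sqrt2\mapsto-\sqrt2$ is definite. So its unitary group defines a cocompact lattice in $\PU(n,1)$. Let $\Gamma$ be any torsion-free subgroup of finite index, congruence or not. Every positive vector $y\in\Q(\zeta)^{n+1}$ defines a hyperplane with cocompact stabilizer. These hyperplanes are dense in $\cH$, while each $\Gamma$-orbit of them is discrete. Hence $\Gamma\backslash\B$ contains infinitely many geodesic divisors.

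\subsection{A surface with exceptional curves}

Let $X$ be the $(\Z/5\Z)^5$-covering of the quintic del Pezzo surface branched along its ten lines. Hirzebruch \cite{Hir83} proved that $X$ is a compact ball quotient. Each ramification curve is fixed pointwise by a nontrivial automorphism, so it is a geodesic divisor. A conic bundle on the del Pezzo surface lifts to a surjective morphism from $X$ to the Fermat quintic curve $C$. This morphism contracts the ramification curves lying over the six lines in the singular fibers.

Let $N$ be the kernel of $\pi_1(X)\to\pi_1(C)$. It contains the fundamental groups of the contracted curves, so it is nontrivial. The quotient $\pi_1(X)/N$ has finite index in $\pi_1(C)$, so it is infinite. The contracted curves are therefore exceptions in Theorem \ref{thm:B}.

\end{document}
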